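\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\calS}{\mathcal S}
\newcommand{\calH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Equivariant localization by mapping cylinders]
{Equivariant localization of diagrams of spaces -- A proof by mapping cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 55U35; Secondary 55P60, 55P91}
\keywords{model category, localization, orbit, mapping cylinder}

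\begin{abstract}
B.~Chorny proved that diagrams of spaces, in their equivariant model structure,
can be localized functorially at any class of maps whose horns have small
domains and functorial solution sets. We give a short proof, for simplicial sets
and for topological spaces. The cell attachments are controlled by a lifting
property alone, and a single double mapping cylinder then shows that the
coaugmentation is a local equivalence. No prior analysis of properness or of the
cell structure of cofibrations is required.

The same cylinders give a direct proof that the fixed-pointwise localization
induces the ordinary localization on every space of fixed points.
\end{abstract}

\maketitle

\section*{Introduction}

To localize a model category at a class $S$ of maps, one looks for a functor
$L_S$ and a natural $S$-equivalence $j_X\colon X\to L_SX$ whose target is
$S$-local. When $S$ is a set and the model category is cofibrantly generated and
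otherwise well behaved, such a functor is supplied by the work of
A.~K.~Bousfield, E.~Dror Farjoun and P.~S.~Hirschhorn
\cite{Bousfield, Farjoun-book, Hirschhorn}.

Dror Farjoun's equivariant model category of diagrams of spaces \cite{Farjoun}
lies outside this theory. Its weak equivalences are tested on orbits, which may
form a proper class, and it need not be cofibrantly generated
\cite{Chorny-maps}. Nevertheless, B.~Chorny \cite[\S6]{Chorny} constructed $L_S$
there for every class $S$ whose horns satisfy a smallness condition and a
functorial solution-set condition. His theorem covers all sets of maps, and also
the classes that localize all fixed-point spaces at once \cite[\S7]{Chorny}. Our
purpose is to give a simpler proof of these results (Theorems~\ref{main}
and~\ref{pointwise}).

The functor itself comes from the small object argument, and we keep this
construction. Most of the work in \cite{Chorny} goes into preparing the argument
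and into showing that $j_X$ is an $S$-equivalence. That proof computes the fixed
points of a cell attachment, constructs functorial factorizations, and
establishes left properness separately for the two kinds of spaces. It then
follows the construction of $j_X$, taking cofibrant approximations of the
pushouts and of the transfinite sequences. The identification of the fixed-point
spaces uses, in addition, a Quillen equivalence with diagrams over an orbit
category, a freeness theorem, and a homotopy limit over a twisted arrow
category. The small object argument was later streamlined in \cite{Chorny-soa}.
The treatment by Chorny and J.~Rosick\'y for class-combinatorial model
categories \cite[3.2, 3.8]{CR} assumes left properness and uses the same
approximations.

We replace these steps by two observations. The first is that a map from an
orbit to a constant diagram is constant. Consequently, if a diagram is cut into
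pieces by a map to a constant diagram, then its fixed points are cut in the same
way. This computes the fixed points of increasing unions and of double mapping
cylinders. The second is that cofibrant approximations can be kept out of the
induction. A lifting property of $j_X$ determines it up to homotopy equivalence
under $X$. It is therefore enough to exhibit one $S$-equivalence from $X$ to a
local diagram with that lifting property, and one double mapping cylinder
provides it.

As in \cite{Chorny}, the existence of the equivariant model structure is taken
from \cite{Farjoun}. Otherwise the proof uses only textbook facts about spaces
and simplicial model categories, and no result of \cite{Chorny}.

\subsection*{Organization of the paper}
Section~\ref{prelim} fixes the notation, and Section~\ref{fixed} computes the
fixed points of unions and cylinders. Section~\ref{classes} states the
hypothesis on the class of maps and verifies it in the examples. The
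localization theorem is proved in Section~\ref{loc}, and the fixed-pointwise
localization is treated in Section~\ref{fpl}. Appendix~\ref{app} shows that,
contrary to \cite[5.1]{Chorny}, a diagram of simplicial sets need not be
cofibrant. Thus non-cofibrant diagrams must be dealt with for both kinds of
spaces.

\medskip
\paragraph{\emph{Attribution.}}
Section~\ref{classes} is the small object argument with solution sets, due to
Dror Farjoun \cite{Farjoun} and, in functorial form, to Chorny
\cite{Chorny, Chorny-soa}. For cell complexes, Lemma~\ref{preimage} and
Proposition~\ref{union} go back to \cite[2.1]{Farjoun} and \cite[3.1]{Chorny};
see also \cite{Housden}. The function in the topological half of
Lemma~\ref{preimage} is A.~Str{\o}m's \cite{Strom}. The lifting property of
Definition~\ref{def:anodyne} is familiar: it is used in \cite[\S5]{CD}, and in
a left proper simplicial model category it characterizes the cofibrations that
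are $S$-equivalences \cite[\S A.3.7]{HTT}. It is also known that localizing
cofibrant objects requires no properness \cite{BW}.

\section{Preliminaries on diagrams and orbits}\label{prelim}

Let $\calS$ be the category of simplicial sets or that of compactly generated
weak Hausdorff spaces. Let $D$ be a small category; as in \cite{Chorny}, it may
be enriched over $\calS$. A \emph{diagram} is an object of $\calS^D$. For a
simplicial set $K$, the diagrams $X\otimes K$ and $X^K$ are formed objectwise,
with $K$ replaced by its realization in the topological case. The $n$-simplices
of the function complex $\hom(X,Y)$ are the maps $X\otimes\Delta^n\to Y$. We
regard spaces as constant diagrams.

An \emph{orbit} is a diagram $T$ with $\colim_DT=\ast$, and $\hom(T,X)$ is the
space of \emph{$T$-fixed points} of $X$. Since $\colim_D(T\otimes K)=K$, orbits
have the following property.
\begin{equation}\label{constant}
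\text{Every map from $T\otimes K$ to a constant diagram factors uniquely through $K$.}
\end{equation}

A map $g$ of diagrams is a \emph{weak equivalence}, or a \emph{fibration}, if
$\hom(T,g)$ is one for every orbit $T$. It is a \emph{cofibration} if it has the
left lifting property with respect to the trivial fibrations. By \cite{Farjoun},
these classes make $\calS^D$ a simplicial model category. We do not assume that
its factorizations are functorial. It is immediate from the definitions that
orbits are cofibrant, that simplicial homotopy equivalences are weak
equivalences, and that every diagram of topological spaces is fibrant.

Transfinite sequences are always continuous at limit ordinals. For an infinite
cardinal $\kappa$, a diagram $A$ is \emph{$\kappa$-small relative to
cofibrations} if $\calS^D(A,-)$ preserves the colimit of every
$\lambda$-sequence of cofibrations for which $\lambda$ has cofinality greater
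than $\kappa$.

We shall use two facts about topological spaces. A map from a compact space to
the colimit of a transfinite sequence of closed inclusions factors through a
term of the sequence \cite[\S2.4]{Hovey}. If open sets $U$ and $V$ cover a space
$W$, then $\Sing U\cup\Sing V\to\Sing W$ is a weak equivalence
(\emph{excision}, \cite[Tag 012H]{Kerodon}).

\section{Fixed points of unions and cylinders}\label{fixed}

\subsection{Unions}

\begin{lemma}\label{preimage}
A cofibration $i\colon A\to B$ is objectwise an inclusion, which is closed in
the topological case. Moreover, $A$ is the preimage of a subspace under a map
$\chi$ from $B$ to a constant diagram.
\end{lemma}

\begin{proof}
\emph{Topological spaces.} The mapping cylinder $M=B\cup_AA\times[0,1]$ is
fibrant. Lifting $i$ against the trivial fibration $M^{\Delta^1}\to M$ gives a
left inverse $r$ of the natural map $M\to B\times[0,1]$. Thus $i$ is objectwise
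a Hurewicz cofibration, hence a closed inclusion. Let $r_2$ be the
$[0,1]$-coordinate of $r$, and put
\[
\chi(b)=\max_{0\le s\le1}\bigl(s-r_2(b,s)\bigr).
\]
This defines a map from $B$ to the constant diagram $[0,1]$, and it vanishes on
$A$. If $\chi(b)=0$, then $r(b,s)$ lies in the closed subspace $A\times[0,1]$
for all $s>0$. So does $r(b,0)=(b,0)$, whence $b\in A$.

\emph{Simplicial sets.} Fix $n$. The functor $X\mapsto X_n$ takes values in
diagrams of sets (over the category of $n$-simplices of $D$, if $D$ is
enriched). It preserves colimits, so it has a right adjoint $R$. It carries each
map $T\otimes\partial\Delta^m\to T\otimes\Delta^m$ to the inclusion of a
summand, and such inclusions lift against split epimorphisms. Hence $R$ carries
split epimorphisms to trivial fibrations. By adjunction, $i_n$ lifts against
$(i_n,\id)\colon A_n\sqcup B_n\to B_n$, so this map has a section $s$ for which
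$si_n$ is the inclusion of the first summand. Therefore $i_n$ is injective, and
the complement of its image is the subdiagram $s^{-1}(B_n)$. Since colimits are
computed degreewise, $A$ is the preimage of its image under
$\chi\colon B\to\colim_DB$.
\end{proof}

\begin{proposition}\label{union}
Let $X_\lambda$ be the colimit of a sequence $(X_\alpha)_{\alpha<\lambda}$ of
cofibrations. For every orbit $T$, the simplicial set $\hom(T,X_\lambda)$ is the
union of its subcomplexes $\hom(T,X_\alpha)$.
\end{proposition}

\begin{proof}
Let $\varphi\colon T\otimes\Delta^n\to X_\lambda$ be a map, and choose a point
(a vertex) $t$ of some $T(d)$. The image of $\{t\}\times\Delta^n$ lies in some
$X_\alpha(d)$. Take $\chi$ as in Lemma~\ref{preimage} for the cofibration
$X_\alpha\to X_\lambda$. By \eqref{constant}, the map $\chi\varphi$ has the same
image as its restriction to $\{t\}\times\Delta^n$. Hence $\varphi$ factors
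through $X_\alpha$.
\end{proof}

\subsection{Cylinders}
Let $E$ be the simplicial interval $0\to\frac12\to1$ with two edges. For maps
$X\leftarrow A\to Y$ of diagrams, or of simplicial sets, we form the double
mapping cylinder
\[
\Cyl(X\leftarrow A\to Y)=X\cup_{A\otimes0}(A\otimes E)\cup_{A\otimes1}Y.
\]

\begin{proposition}\label{cylinder}
For every orbit $T$ and all maps of diagrams $X\leftarrow A\to Y$, the natural
map
\[
\theta\colon\Cyl\bigl(\hom(T,X)\leftarrow\hom(T,A)\to\hom(T,Y)\bigr)
\longrightarrow\hom\bigl(T,\Cyl(X\leftarrow A\to Y)\bigr)
\]
is a weak equivalence.
\end{proposition}

\begin{proof}
The diagram $C=\Cyl(X\leftarrow A\to Y)$ projects to the constant diagram $E$.
Let $U,V\subset C$ be the preimages of the two edges in the simplicial case, and
of $[0,1)$ and $(0,1]$ in the topological case. Then $U$, $V$ and $U\cap V$
deformation retract onto $X$, $Y$ and $A\otimes\frac12$. So $\theta$ maps the
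two halves of its source, and their intersection, by weak equivalences to
$\hom(T,U)$, $\hom(T,V)$ and $\hom(T,U)\cap\hom(T,V)$. By the gluing lemma for
simplicial sets, $\theta$ is a weak equivalence to the subcomplex
\[
\hom(T,U)\cup\hom(T,V)\subset\hom(T,C).
\]
In the simplicial case this inclusion is an equality. Indeed, by
\eqref{constant} a map $T\otimes\Delta^n\to C$ lies over a simplex of $E$, hence
over one of the edges. In the topological case $\hom(T,C)$ is the singular
complex of the space of maps $T\to C$. By \eqref{constant} each such map lies
over a single point of $[0,1]$, and this point depends continuously on the map.
The maps into $U$ and the maps into $V$ therefore form an open cover, and the
inclusion is a weak equivalence by excision.
\end{proof}

\begin{corollary}\label{end}
If $A\to X$ is a weak equivalence of diagrams, then so is the inclusion
$Y\to\Cyl(X\leftarrow A\to Y)$.
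\end{corollary}

\begin{proof}
Proposition~\ref{cylinder} reduces this to the same statement for simplicial
sets, where it is an instance of the gluing lemma.
\end{proof}

\section{Admissible classes of maps}\label{classes}

Let $H$ be a class of cofibrations. A \emph{problem} in a diagram $X$ is a pair
$(h,a)$, where $h\colon A\to B$ is in $H$ and $a\colon A\to X$. A
\emph{morphism over} $g\colon X\to X'$ from $(h,a)$ to a problem $(h',a')$ in
$X'$ is a pair of maps $u\colon A\to A'$, $v\colon B\to B'$ with $vh=h'u$ and
$a'u=ga$. The diagram $X$ is \emph{$H$-injective} if, for every problem $(h,a)$
in $X$, the map $a$ extends along $h$.

\begin{definition}\label{admissible}
The class $H$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item Each diagram $X$ is assigned a set-indexed family $\calH(X)$ of problems
in $X$, and every problem in $X$ has a morphism over $\id_X$ to a member of
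$\calH(X)$. Each map $g\colon X\to X'$ assigns to every member of $\calH(X)$ a
morphism over $g$ to a member of $\calH(X')$, compatibly with identities and
composition.
\item For some infinite cardinal $\kappa$, the domains of all maps in $H$ are
$\kappa$-small relative to cofibrations.
\end{enumerate}
\end{definition}

Condition (1) is what remains of a factorization setup for $H$, in the sense of
\cite[2.6, 2.11]{Chorny}, when it is restricted to the maps $X\to\ast$. So an
instrumented class of cofibrations satisfying (2) is admissible. A union of two
admissible classes is admissible: take the disjoint union of the families and
the larger of the cardinals.

\begin{example}\label{ex:set}
Every set of cofibrations is admissible. Let $\calH(X)$ consist of all problems
in $X$, and let $g$ send $(h,a)$ to $(h,ga)$. By Lemma~\ref{preimage}, condition
(2) holds as soon as $\kappa$ bounds the total number of points, or simplices,
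in each domain.
\end{example}

\begin{example}\label{ex:orbits}
Given a set of inclusions $K\subset K'$ of simplicial sets, the class of all
maps $T\otimes K\to T\otimes K'$, with $T$ an orbit, is admissible. Here a
problem in $X$ amounts to a map $T\to X^K$. The image of an orbit is an orbit,
because $\colim_D$ preserves epimorphisms. So we may let $\calH(X)$ consist of
the inclusions $T\subset X^K$ of those subdiagrams that are orbits, for each of
the given $K\subset K'$. A map $g$ acts by $T\to g^K(T)$. Finally, a map
$T\otimes K\to X$ is also the same as a map $K\to\hom(T,X)$. By
Proposition~\ref{union}, condition (2) holds as soon as $\kappa$ bounds the
number of simplices of each $K$.
\end{example}

\begin{proposition}[The small object argument]\label{soa}
If $H$ is admissible, there are a functor $L$ and a natural map
$j_X\colon X\to LX$ such that $LX$ is $H$-injective and $j_X$ is a transfinite
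composition of pushouts of coproducts of maps in $H$.
\end{proposition}

\begin{proof}
Let $\eta_X\colon X\to\Phi X$ be the pushout of $\coprod h$ along the map
induced by the $a$'s, where $(h,a)$ runs through $\calH(X)$. By (1), $\Phi$ is a
functor and $\eta$ is natural. For an arbitrary problem $(h,a)$ in $X$, choose a
morphism $(u,v)$ over $\id_X$ to a member $(h',a')$ of $\calH(X)$. Then
$B\xrightarrow{v}B'\to\Phi X$ extends $\eta_Xa$ along $h$.

Put $\Phi^0=\mathrm{Id}$ and $\Phi^{\alpha+1}=\Phi\Phi^\alpha$, and take
colimits at limit ordinals. Let $L=\Phi^\lambda$, where $\lambda$ is the
successor cardinal of $\kappa$. If $(h,a)$ is a problem in $LX$, then $a$
factors through some $\Phi^\alpha X$ with $\alpha<\lambda$, by (2). It therefore
extends along $h$ to a map into $\Phi^{\alpha+1}X$.
\end{proof}

\section{Existence of the localization functor}\label{loc}

\subsection{Local diagrams and local equivalences}
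Let $S$ be a class of cofibrations between cofibrant diagrams. A diagram $Z$ is
\emph{$S$-local} if it is fibrant and $\hom(f,Z)$ is a weak equivalence, hence a
trivial fibration, for all $f\in S$. A \emph{cofibrant approximation} to
$g\colon X\to Y$ is a map $\tilde g\colon\tilde X\to\tilde Y$ of cofibrant
diagrams, together with weak equivalences $\tilde X\to X$ and $\tilde Y\to Y$
making the square commute. The map $g$ is an \emph{$S$-equivalence} if
$\hom(\tilde g,Z)$ is a weak equivalence for all $S$-local $Z$.

We recall some formal facts, valid in any simplicial model category
\cite[\S3.2, 9.7.2]{Hirschhorn}. The last definition does not depend on the
choice of $\tilde g$. The $S$-equivalences include the weak equivalences and
have the `2 out of 3' property. An $S$-equivalence between $S$-local objects is
a weak equivalence. A fibrant object weakly equivalent to an $S$-local one is
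$S$-local.

Let $J$ be the class of trivial cofibrations
$T\otimes\Lambda^n_k\to T\otimes\Delta^n$, where $T$ is an orbit, $n\ge1$ and
$0\le k\le n$. Let $\Hor(S)$ be the class of cofibrations
\[
f_n\colon(A\otimes\Delta^n)\cup_{A\otimes\partial\Delta^n}
(B\otimes\partial\Delta^n)\longrightarrow B\otimes\Delta^n,
\qquad(f\colon A\to B)\in S,\quad n\ge0.
\]
By adjunction, $Z$ is $J$-injective if and only if it is fibrant, and it is
$\Hor(S)$-injective if and only if $\hom(f,Z)$ is a trivial fibration for all
$f\in S$. Hence the $S$-local diagrams are exactly the
$(J\cup\Hor(S))$-injective ones.

\begin{definition}\label{def:anodyne}
A cofibration $i$ is \emph{$S$-anodyne} if $\hom(i,Z)$ is a trivial fibration
for every $S$-local diagram $Z$.
\end{definition}

No cofibrant approximation occurs in this definition. A cofibration
\emph{between cofibrant diagrams} is $S$-anodyne if and only if it is an
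$S$-equivalence.

\begin{lemma}\label{closure}
The $S$-anodyne maps include the trivial cofibrations and the maps in $\Hor(S)$.
They are closed under coproducts, pushouts and transfinite compositions.
\end{lemma}

\begin{proof}
Let $Z$ be $S$-local. As $Z$ is fibrant, $\hom(-,Z)$ takes trivial cofibrations
to trivial fibrations. If $P\to Q$ denotes the trivial fibration $\hom(f,Z)$,
then $\hom(f_n,Z)$ is the trivial fibration
$P^{\Delta^n}\to Q^{\Delta^n}\times_{Q^{\partial\Delta^n}}P^{\partial\Delta^n}$.
The closure properties hold because the $S$-anodyne maps are the cofibrations
with the left lifting property against all the maps
$Z^{\Delta^n}\to Z^{\partial\Delta^n}$ with $Z$ an $S$-local diagram.
\end{proof}

\begin{lemma}\label{unique}
Let $e\colon X\to Z$ be $S$-anodyne, and let $e'\colon X\to Z'$ be a map to an
$S$-local diagram. Then there is a map $u\colon Z\to Z'$ with $ue=e'$, unique up
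to simplicial homotopy. If moreover $e'$ is $S$-anodyne and $Z$ is $S$-local,
then $u$ is a weak equivalence.
\end{lemma}

\begin{proof}
The maps $u$ are the vertices of a fibre of the trivial fibration $\hom(e,Z')$,
and this fibre is a contractible Kan complex. Under the additional assumptions
there is also a map $v$ with $ve'=e$. By uniqueness, $vu$ and $uv$ are
simplicially homotopic to the identities.
\end{proof}

\subsection{The functor $L_S$}
The two conditions imposed on $S$ in \cite[\S6.1]{Chorny} say that $\Hor(S)$ is
instrumented and satisfies Definition~\ref{admissible}(2). They therefore imply
the hypothesis of the next theorem. By Example~\ref{ex:set}, this hypothesis
holds whenever $S$ is a set.

\begin{theorem}[Chorny]\label{main}
Let $S$ be a class of cofibrations between cofibrant diagrams such that
$\Hor(S)$ is admissible. Then there are a functor $L_S\colon\calS^D\to\calS^D$
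and a natural map $j_X\colon X\to L_SX$ such that, for every diagram $X$,
\begin{enumerate}
\item $L_SX$ is $S$-local;
\item $j_X$ is a cofibration, and $\hom(j_X,Z)$ is a trivial fibration for every
$S$-local diagram $Z$;
\item $j_X$ is an $S$-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $J$ is admissible by Example~\ref{ex:orbits}, so Proposition~\ref{soa}
applies to $J\cup\Hor(S)$. It provides $L_S$ and $j$ satisfying (1), and
Lemma~\ref{closure} gives (2). For cofibrant $X$, (3) follows from (2).

For general $X$, choose a weak equivalence $q\colon\tilde X\to X$ with
$\tilde X$ cofibrant. Using $j_{\tilde X}$, form
\[
N=\Cyl(\tilde X\xleftarrow{\id}\tilde X\to L_S\tilde X),\qquad
C=\Cyl(X\xleftarrow{q}\tilde X\to L_S\tilde X).
\]
Choose a trivial cofibration $c\colon C\to Z$ with $Z$ fibrant. In the diagram
\[
\begin{CD}
\tilde X @>{k}>> N @. {}\\
@V{q}VV @VV{w}V @.\\
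X @>>> C @>{c}>> Z
\end{CD}
\]
the square is a pushout whose horizontal maps are the inclusions at the end $0$.

The map $k$ is a cofibration between cofibrant diagrams. Its composite with the
homotopy equivalence $N\to L_S\tilde X$ is $j_{\tilde X}$. Hence $k$ is an
$S$-equivalence, and so it is $S$-anodyne. By Lemma~\ref{closure}, the bottom
composite $e\colon X\to Z$ is $S$-anodyne too.

By Corollary~\ref{end}, the inclusions of $L_S\tilde X$ into $N$ and into $C$
are weak equivalences. It follows that $w$ is a weak equivalence and that $Z$ is
$S$-local. Lemma~\ref{unique} now gives a weak equivalence $u\colon Z\to L_SX$
with $ue=j_X$. The weak equivalences $q$ and $ucw$ exhibit $k$ as a cofibrant
approximation to $j_X$, which proves (3).
\end{proof}

\begin{remark}
Only two facts about diagrams entered this proof. Fibrancy is detected by an
admissible class $J$ of trivial cofibrations, and the single map $w$ is a weak
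equivalence. In particular, the proof also works in every cocomplete, left
proper, simplicial model category that has such a class $J$.
\end{remark}

\subsection{Universal properties of $L_S$}

\begin{corollary}\label{universal}
The functor $L_S$ has the following properties.
\begin{enumerate}
\item Every map from $X$ to an $S$-local diagram factors through $j_X$, uniquely
up to simplicial homotopy.
\item A map $g$ is an $S$-equivalence if and only if $L_Sg$ is a weak
equivalence. In particular, $L_S$ preserves weak equivalences.
\item The maps $j_{L_SX}$ and $L_Sj_X$ are simplicially homotopic weak
equivalences.
\item If $g\colon X\to Y$ is an $S$-equivalence of cofibrant diagrams, there is
a map $l\colon Y\to L_SX$, unique up to simplicial homotopy, such that $lg$ is
simplicially homotopic to $j_X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Lemma~\ref{unique}. By `2 out of 3', $g$ is an $S$-equivalence if
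and only if $L_Sg$ is one. Since $L_Sg$ is a map of $S$-local diagrams, this
gives (2). The two maps in (3) agree after composition with $j_X$, so they are
homotopic by (1), and $L_Sj_X$ is a weak equivalence by (2). In (4), the map
$\hom(g,L_SX)$ is a weak equivalence of Kan complexes, so it is bijective on
components.
\end{proof}

\section{Application: Fixed-pointwise localization}\label{fpl}

To find the fixed points of $L_SX$, we first compare pushouts with cylinders.

\begin{lemma}\label{collapse}
Let $A\to Y$ be a cofibration and $A\to X$ any map. Then the projection
$\Cyl(X\leftarrow A\to Y)\to X\cup_AY$ is a weak equivalence.
\end{lemma}

\begin{proof}
The projection factors through $X\cup_{A\otimes0}(Y\otimes E)$. The first factor
is a pushout of the trivial cofibration
$(A\otimes E)\cup(Y\otimes1)\to Y\otimes E$. The second is a simplicial homotopy
equivalence, as one sees by contracting $E$ to $0$.
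\end{proof}

Let $f$ be an inclusion of simplicial sets, and let $F$ be the class of all maps
$T\otimes f$ with $T$ an orbit. The $f$-local simplicial sets and the
$f$-equivalences are defined as in Section~\ref{loc}, with $D$ trivial and
$S=\{f\}$. All simplicial sets are cofibrant, so Lemma~\ref{closure} applies to
the inclusions that are $f$-equivalences.

\begin{theorem}[Chorny]\label{pointwise}
The class $\Hor(F)$ is admissible, so the localization $L_F$ exists. Moreover,
\begin{enumerate}
\item a diagram $Z$ is $F$-local if and only if $\hom(T,Z)$ is $f$-local for
every orbit~$T$;
\item for every diagram $X$ and every orbit $T$, the map
$\hom(T,X)\to\hom(T,L_FX)$ is an $f$-equivalence to an $f$-local simplicial set;
\item a map $g$ is an $F$-equivalence if and only if $\hom(T,g)$ is an
$f$-equivalence for every orbit $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $\Hor(F)$ consists of the maps $T\otimes f_n$, so it is admissible by
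Example~\ref{ex:orbits}. Part (1) follows from the adjunction
$\hom(T\otimes f,Z)\cong\hom(f,\hom(T,Z))$.

Let $\mathcal W$ be the class of cofibrations $g$ such that $\hom(T,g)$ is an
$f$-equivalence for every orbit $T$. Each map in $J\cup\Hor(F)$ has the form
$T'\otimes h$, where $h$ is an $f$-equivalence. By \eqref{constant},
$\hom(T,T'\otimes h)=\hom(T,T')\times h$, with $\Sing|h|$ in place of $h$ in the
topological case. This is an $f$-equivalence, since
$\hom(P\times h,Z)=\hom(h,Z)^P$ for all simplicial sets $P$ and $Z$. Thus
$\mathcal W$ contains $J\cup\Hor(F)$.

If $A\to Y$ is an $f$-equivalence of simplicial sets, then so is
$X\to\Cyl(X\leftarrow A\to Y)$, which is a pushout of the inclusion of $A$ into
the mapping cylinder of $A\to Y$. Hence $\mathcal W$ is closed under pushouts,
by Lemma~\ref{collapse} and Proposition~\ref{cylinder}. It is closed under
transfinite compositions by Proposition~\ref{union}, applied at each limit
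ordinal. A pushout of a coproduct is a transfinite composition of pushouts of
the summands. Therefore $j_X\in\mathcal W$, and together with (1) this
proves~(2).

By Corollary~\ref{universal}(2), $g$ is an $F$-equivalence if and only if every
$\hom(T,L_Fg)$ is a weak equivalence. By (2), $\hom(T,L_Fg)$ is a weak
equivalence if and only if $\hom(T,g)$ is an $f$-equivalence. This proves (3).
\end{proof}

\appendix
\section{A diagram of simplicial sets that is not cofibrant}\label{app}

If every diagram of simplicial sets were cofibrant, as asserted in
\cite[5.1]{Chorny}, the simplicial case of Theorem~\ref{main} would not need the
cylinder. The following example shows that this shortcut is not available.
Nothing above depends on it.

Let $D=(\bullet\to\bullet)$. A diagram is then a map $X'\to X''$, its colimit is
$X''$, and an orbit is a map $P\to\Delta^0$. Let $W'$ be the quotient of
$\Delta^2$ that identifies the edges $02$ and $12$. Let $W$ be the map
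$W'\to\Delta^1$ induced by $0,1\mapsto0$ and $2\mapsto1$. The non-degenerate
$2$-simplex $\tau$ of $W'$ satisfies $d_0\tau=d_1\tau$. The fibre over $0$ is
the circle $\Delta^1/\partial\Delta^1$, with non-degenerate edge $x=d_2\tau$.

\begin{proposition}
The diagram $W$ is not cofibrant.
\end{proposition}

\begin{proof}
A cofibrant diagram is a retract of a diagram $Q=(Q'\to Q'')$ built from
$\emptyset$ by attaching cells $T\otimes\Delta^n$ along
$T\otimes\partial\Delta^n$, with $T$ an orbit \cite{Farjoun},
\cite[4.2]{Chorny}. Suppose that $s\colon W\to Q$ and $r\colon Q\to W$ satisfy
$rs=\id$. The cells of $Q$ correspond to the non-degenerate simplices of $Q''$,
and the edge $s(\Delta^1)$ is one of these. Let $c\colon P\times\Delta^1\to Q'$
be the characteristic map of its cell. Each simplex of $Q'$ lying over this
edge, or over a degeneracy of it, has exactly one preimage under $c$.

Write the simplices of $\Delta^1$ as words in $0$ and $1$. Then $s\tau=c(p,001)$
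for some $p\in P_2$, and $d_0\tau=d_1\tau$ forces $d_0p=d_1p$. Consequently
$z=rc(p,000)$ is a $2$-simplex of the circle with
\[
d_0z=d_1z,\qquad d_2z=rc(d_2p,00)=rs(d_2\tau)=x.
\]
The only $2$-simplex of the circle whose face $d_2$ is $x$ is the image of
$011$. Its face $d_0$ is degenerate, while its face $d_1$ is $x$. This is a
contradiction.
\end{proof}

\begin{remark}
In \cite[5.3]{Chorny} the assertion is used to deduce left properness. That
conclusion is correct for both kinds of spaces, since it follows at once from
Corollary~\ref{end} and Lemma~\ref{collapse}.
\end{remark}

\end{document}
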